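# The Gaussian multiple access diamond channel beyond the Ozarow threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known converses for the Gaussian multiple access diamond channel reduce to the cut-set bound when the relay correlation exceeds a threshold $\rho^*$. We prove a new converse constraint at every correlation in $(\rho^*,1)$. For the symmetric channel, we show that throughout the previously open range the capacity is strictly below the best known upper bound and strictly above the best conditionally Gaussian rate. We also find the exact slope of the capacity at full cooperation.

## 1. Known and new results

A source reaches two relays over noiseless links of capacities $C_1,C_2$. The destination receives $Y=X_1+X_2+Z$, where $Z\sim\mathcal N(0,1)$ and relay $i$ has power constraint $P_i>0$. Let $\mathsf C$ be the capacity, as defined in [1]. Logarithms are natural. Put $d_i=P_i(1-\rho^2)$ and

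$$f_0(\rho)=\tfrac12\log\big(1+P_1+P_2+2\rho\sqrt{P_1P_2}\big),$$
$$f_1(\rho)=C_1+\tfrac12\log(1+d_2),\qquad f_2(\rho)=C_2+\tfrac12\log(1+d_1).$$

The cut-set bound is $\max_\rho\min\{C_1+C_2,f_0,f_1,f_2\}$. Let $\rho^*\in(0,1)$ solve $\rho=\sqrt{P_1P_2}(1-\rho^2)$.

### Previous results

Kang, Liu and Chong [1, Theorem 1] improved the cut-set constraints for $\rho\le\rho^*$, using Ozarow's method [5]. Saeedi Bidokhti and Kramer [2] strengthened this. Their Gaussian bound adds to the cut-set constraints, for every $N\ge0$,

$$R\le C_1+C_2+\tfrac12\log\frac{(1+N+d_1)(1+N+d_2)}{(1+N)(N+e^{2R})}.\tag{1}$$

To my knowledge this is the best known upper bound. Later work [3,4] extends the method to more relays and to conferencing relays.

The best known lower bound [1,2] says that, for any $(U,X_1,X_2)$ meeting the power constraints,

$$\mathsf C\ge\min\left\{\begin{array}{l}C_1+C_2-I(X_1;X_2|U),\quad I(X_1X_2;Y),\quad \tfrac12(C_1+C_2+\Gamma),\\ C_1+I(X_2;Y|X_1U),\quad C_2+I(X_1;Y|X_2U)\end{array}\right\},\tag{2}$$

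where $\Gamma=I(X_1X_2;Y|U)-I(X_1;X_2|U)$. This holds for general memoryless multiple access channels, so it also applies to blocks of channel uses.

Let $R_G$ be the supremum of (2) over scalar inputs that are Gaussian given $U$, with mean and covariance depending arbitrarily on $U$. This covers jointly Gaussian inputs, time sharing, power control, and all Gaussian mixtures whose label is part of $U$.

In the **symmetric case** $P_i=P$, $C_i=C$, put

$$C_*=-\tfrac12\log(1-\rho^*),\qquad C_{\max}=\tfrac12\log(1+4P).$$

By [2], the upper bound equals $R_G$ when $C\le C_*$ or $C\ge C_{\max}$. The interval between was left open. For $P=1$ it runs from $0.6942$ to $1.1610$ bits.

### New results

For $\rho\in(\rho^*,1)$ define

$$\lambda=\frac{\rho-\sqrt{d_1d_2}}{\sqrt{(1+d_1)(1+d_2)}}\in(0,1),\qquad w=\min_i\frac{d_i}{1+d_i},\qquad M=\frac{\max_iP_i}{w}.$$

Call an even integer $j$ *admissible* if

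$$j>\frac{100M}{(1-\lambda^{1/3})^2}\quad\text{and}\quad 1024\,j(j+1)M\lambda^{(j-5)/3}<1.\tag{3}$$

Every large even $j$ is admissible. Using the least one, set

$$\eta(\rho)=\frac{w^2\lambda^{2j+2}}{64\,j(j+1)^2}>0.$$

Set $\eta=0$ outside $(\rho^*,1)$.

**Theorem 1.** For all $P_1,P_2,C_1,C_2$,

$$\mathsf C\le\max_{0\le\rho\le1}\min\Big\{C_1+C_2,\ f_0,\ f_1,\ f_2,\ \frac{f_0+f_1+f_2-\eta}{3}\Big\}.\tag{4}$$

Suppose that $\min(f_1,f_2)=f_0$ and $|f_1-f_2|<\eta$ at some $\rho_c\in(\rho^*,1)$. Then the cut-set bound and the bound (1) both equal $f_0(\rho_c)$, and (4) is strictly smaller.

**Theorem 2.** In the symmetric case, for every $P>0$ and every $C\in(C_*,C_{\max})$,

$$R_G<\mathsf C<\text{the bound (1)}=\text{the cut-set bound}.$$

Thus the range found in [2] is exactly the range in which either $R_G$ or the bound (1) is tight.

**Theorem 3.** In the symmetric case,

$$\lim_{C\uparrow C_{\max}}\frac{C_{\max}-\mathsf C}{C_{\max}-C}=\frac1{2+4P},\qquad \liminf_{C\uparrow C_{\max}}\frac{C_{\max}-R_G}{C_{\max}-C}\ge\frac1{1+\frac2e(1+4P)}.$$

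For $P=1$ these constants are $1/6$ and about $0.214$.

The gap $\eta$ is explicit but numerically minute, and I have not optimized it. The exact capacity inside the interval remains open.

### Method

We view a code as a bipartite graph whose edges are the transmitted pairs of codewords. We reveal the channel output gradually and track the largest entropy of a closed walk whose edges all have the posterior law. If all three cuts $f_0,f_1,f_2$ were tight, this entropy could not fall fast enough to permit decoding.

The gradual observation is stochastic localization [6,7]. Gluing conditionally independent copies comes from [8] and from entropy proofs of Sidorenko-type inequalities [9]. The achievability arguments are in the spirit of perturbations of Gaussian inputs [10] and of sparse signalling [11].

## 2. The entropy of closed walks

Fix a finite bipartite graph with parts $\mathcal A,\mathcal B$, an even integer $j\ge2$, and $L=2j$. Consider closed walks of length $L$ starting in $\mathcal A$, with edges $e_0,\dots,e_{L-1}$. Repetitions are allowed. For an edge function $\theta$ and a strictly positive probability law $Q$ on the edges, define

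$$\Lambda(\theta)=\log\sum_{\text{walks}}e^{\sum_i\theta(e_i)},\qquad \mathcal H(Q)=\inf_\theta\{\Lambda(\theta)-L\,\mathbb E_Q\theta\}.$$

Walks that repeat a single edge show that $\Lambda(\theta)\ge L\max\theta$. They also show that the Hessian of $\Lambda$ is positive definite modulo constants. Hence the infimum is attained, and $\mathcal H$ is smooth and concave on the open simplex.

Let $G\propto e^{\sum\theta(e_i)}$ be the law on walks at the minimizer. It is invariant under reversal and under shifts by two, so all its edge marginals agree. By stationarity in $\theta$ they equal $Q$. The Gibbs variational principle now shows that $\mathcal H(Q)=H(G)$ is the largest entropy of a closed walk with all edge marginals $Q$. Legendre duality gives, for $\sum_e\xi(e)=0$,

$$-D^2\mathcal H(Q)[\xi,\xi]=\max_\psi\Big\{2L\sum_e\xi(e)\psi(e)-\operatorname{Var}_G\sum_i\psi(e_i)\Big\}.\tag{5}$$

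Let $(A,B)\sim Q$. Let $(X^i)_{i\in\mathbb Z}$ be the Markov chain with $X^0\in\mathcal A$ in which each consecutive pair is an edge of law $Q$.

**Lemma 1.** $\;j[H(A|B)+H(B|A)]+I(X^0;X^j)\le\mathcal H(Q)\le jH(A,B)$.

*Proof.* A closed walk is determined by $j$ alternate edges, which gives the upper bound. For the lower bound, glue two copies of $(X^0,\dots,X^j)$ that are conditionally independent given their common endpoints. The resulting walk has entropy $2H(X^0,\dots,X^j)-H(X^0,X^j)$, which equals the left side. ∎

The next lemma is the main estimate.

**Lemma 2.** Let $\sigma_1,\sigma_2>0$, $\sigma=\max_i\sigma_i$ and $0\le c<r_0<1$. Assume

$$(L-1)(1-c/r_0)^2\ge64\,\sigma^2/\min_i\sigma_i^2.\tag{6}$$

For real functions $f$ on $\mathcal A$ and $g$ on $\mathcal B$, with expectations under $Q$, put $\xi=Q\cdot(f+g-\mathbb E(f+g))$ and

$$\Delta=\tfrac12\mathbb E\big(g-\tfrac{c\sigma_2}{\sigma_1}f\big)^2+\tfrac12\mathbb E\big(f-\tfrac{c\sigma_1}{\sigma_2}g\big)^2,\qquad T=\frac{\mathbb Ef^2}{\sigma_1^2}+\frac{\mathbb Eg^2}{\sigma_2^2}.$$

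Then $-D^2\mathcal H(Q)[\xi,\xi]\le L\,(\Delta+16\sigma^2r_0^{L-1}T)$.

*Proof.* By (5), it suffices to show for every $\psi$ with $\mathbb E\psi=0$ that

$$\Xi:=\tfrac1L\operatorname{Var}_G\sum_i\psi(e_i)-2\mathbb E[\psi(f+g)]+\Delta\ \ge\ -16\sigma^2r_0^{L-1}T.$$

*Step 1: spectral formulas.* Let $W$ be the symmetric matrix on $\mathcal A\sqcup\mathcal B$ that is proportional to $e^\theta$ on edges and zero elsewhere, scaled so that $\operatorname{tr}W^L=1$. The weights $\prod_iW_{v_iv_{i+1}}$ describe $G$ after a uniform cyclic shift. Under this law, $(u,v)=(v_0,v_1)$ is a uniformly oriented edge of law $Q$.

Choose an orthonormal eigenbasis of $W$. Since the graph is bipartite, we may arrange that changing signs on $\mathcal B$ exchanges the basis vectors for $\nu$ and $-\nu$ whenever $\nu\ne0$.

Sums below run over ordered pairs of basis vectors, with eigenvalues $(\mu,\nu)$. For a vertex function $y$, let $[y]$ be the corresponding entry of $\operatorname{diag}(y)$. For an edge function $\psi$, let $[\psi]$ be the corresponding entry of the matrix $(W_{uv}\psi(uv))$. Put $k(\mu,\nu)=\sum_{i=0}^{L-2}\mu^i\nu^{L-2-i}$. Expanding traces gives

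$$\begin{aligned}
\tfrac1L\operatorname{Var}_G\textstyle\sum_i\psi(e_i)&=\mathbb E\psi^2+\textstyle\sum k(\mu,\nu)[\psi]^2,\\
\mathbb E\big[\psi\,(y(u)+y(v))\big]&=\textstyle\sum(\mu^{L-1}+\nu^{L-1})[\psi][y],\\
\mathbb E(y(u)-y(v))^2&=\textstyle\sum k(\mu,\nu)(\mu-\nu)^2[y]^2.
\end{aligned}\tag{7}$$

For any edge function $\chi$, Cauchy–Schwarz gives

$$\mathbb E\chi^2\ge\mathbb E\,\chi(e_0)\chi(e_1)=\textstyle\sum\mu^{L-2}[\chi]^2.\tag{8}$$

*Step 2: completing squares.* Let $x$ equal $f$ on $\mathcal A$ and $g$ on $\mathcal B$. Let $z$ equal $c\sigma_2f/\sigma_1$ on $\mathcal A$ and $c\sigma_1g/\sigma_2$ on $\mathcal B$. Put $x_\pm=(x\pm z)/2$. Since $(u,v)$ is exchangeable,

$$\Delta=\mathbb E(x(v)-z(u))^2=\mathbb E(x_+(u)-x_+(v))^2+\mathbb E(x_-(u)+x_-(v))^2.$$

Set $\chi=\psi-x_-(u)-x_-(v)$ and $\alpha=[\psi]-(\mu-\nu)[x_+]$. Then (7) gives

$$\Xi=\mathbb E\chi^2+\sum\big(k(\mu,\nu)\alpha^2-4\nu^{L-1}[\psi][x_+]\big).$$

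The summand equals $k[\psi]^2-2(\mu^{L-1}+\nu^{L-1})[\psi][x_+]+k(\mu-\nu)^2[x_+]^2$, so it is symmetric in the pair. We may therefore restrict to $|\nu|\le|\mu|$ with $\mu\ne0$, giving weight 2 when $|\nu|<|\mu|$ and weight 1 otherwise. Denote this weighted sum by $\sum'$.

Write $r=\nu/\mu$, $b=r^{L-1}$, $k_r=k(1,r)$ and $y=\mu[x_+]$. The summand is $\mu^{L-2}$ times

$$k_r\alpha^2-4b\alpha y-4b(1-r)y^2.$$

*Step 3: a scalar inequality.* For $r\in[0,1]$ let $\omega(r)=r^{L-1}/k_r$. We claim that for $|r|\le1$,

$$k_r\alpha^2-4b\alpha y-4b(1-r)y^2\ge\tfrac12\alpha^2-8\omega(|r|)y^2.\tag{9}$$

Note that $(1-r)k_r=1-b$.

If $r<0$, then $b<0$, and minimizing the left side over $y$ gives $\alpha^2/(1-r)\ge\alpha^2/2$.

If $r\ge0$, then $k_r\ge1$ and $\frac12k_r\alpha^2-4b\alpha y\ge-8b^2y^2/k_r$. Now (9) follows from $8b^2+4b(1-b)\le8b$.

Combining (8), (9) and $\alpha^2+[\chi]^2\ge\frac12(\alpha-[\chi])^2$ yields

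$$\Xi\ge\sum{}'\mu^{L-2}\Big(\tfrac14(\alpha-[\chi])^2-8\omega(|r|)\mu^2[x_+]^2\Big).\tag{10}$$

*Step 4: absorbing the terms with $|r|\ge r_0$.* Let $p=[f1_{\mathcal A}]/\sigma_1$ and $q=[g1_{\mathcal B}]/\sigma_2$. Then $[x_+]^2\le2\sigma^2(p^2+q^2)$. Since $[\chi]=[\psi]-(\mu+\nu)[x_-]$,

$$\alpha-[\chi]=\nu[x]-\mu[z]=\mu\big(\sigma_1(rp-cq)+\sigma_2(rq-cp)\big).$$

For $|r|\ge r_0$, pair the terms $(\mu,\nu)$ and $(\mu,-\nu)$. This pairing sends $(r,p,q)$ to $(-r,p,-q)$. The average of $(\alpha-[\chi])^2/\mu^2$ over the two terms is

$$\sigma_1^2(rp-cq)^2+\sigma_2^2(rq-cp)^2\ge\min_i\sigma_i^2\;r^2(1-c/r_0)^2(p^2+q^2).$$

By AM–GM, $\omega(|r|)\le|r|^{L/2}/(L-1)\le r^2/(L-1)$. So by (6), each such pair contributes a nonnegative amount to (10).

For $|r|<r_0$ we use $\omega(|r|)\le r_0^{L-1}$. Finally, $\sum'\mu^L(p^2+q^2)\le2\sum\mu^L(p^2+q^2)=T$, which gives the required bound. ∎

## 3. The converse

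**Proposition 3.** Let $(A,B)$ be a finitely supported pair in $\mathbb R^n\times\mathbb R^n$ with

$$\mathbb E|A|^2=nP_1,\qquad \mathbb E|B|^2=nP_2,\qquad \mathbb E\langle A,B\rangle=n\rho\sqrt{P_1P_2},$$

where $\rho\in(\rho^*,1)$. Let $Y=A+B+Z$ with $Z$ an independent standard Gaussian vector. Put $m(s)=\frac12\sum_i\log(1+sd_i)$ and

$$\varepsilon_0=nf_0(\rho)-I(AB;Y),\qquad \varepsilon=nm(1)-I(A;Y|B)-I(B;Y|A).$$

If $j$ is admissible and $\kappa=w\lambda^{j+1}/(j+1)$, then

$$\varepsilon_0+j\varepsilon+jH(A,B|Y)\ge n\kappa^2/64.$$

*Proof.* Let $S=A+B$ and $Y_s=sS+\mathsf B_s$, where $\mathsf B$ is an independent Brownian motion. We identify $Y$ with $Y_1$. Take the support of $(A,B)$ as the edge set of a bipartite graph. The posterior law $Q_s$ of $(A,B)$ at time $s$ depends only on $Y_s$ and is strictly positive. It satisfies the filtering equation (see [7])

$$dQ_s(e)=Q_s(e)\,\langle S(e)-\mathbb E_{Q_s}S,\ d\mathsf N_s\rangle,\tag{11}$$

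where $\mathsf N$ is a Brownian motion.

Put $\delta=\kappa/2$ and $t=1-\delta\ge\frac12$. Given $Y_t$, generate the chain $(X^i)$ from $Q_t$, and let

$$J=I(X^0;X^j|Y_t).$$

We bound $J$ from above and from below.

*Step 1: second moments.* Let $nK$ be the $2\times2$ second-moment matrix of $(A,B)$, let $\mathbf 1=(1,1)^{\mathsf T}$, and let $v_0=\mathbf 1^{\mathsf T}K\mathbf 1$. With $(\gamma_1,\gamma_2)^{\mathsf T}=K\mathbf 1/(1+sv_0)$, define the *residuals* $A-\gamma_1Y_s$ and $B-\gamma_2Y_s$. Their second-moment matrix is $n\Sigma_s$, where

$$\Sigma_s=(K^{-1}+s\mathbf 1\mathbf 1^{\mathsf T})^{-1}.$$

Write $\sigma_1^2,\sigma_2^2$ for the diagonal of $\Sigma_s$, and $c_s$ for its correlation coefficient. Direct calculation gives

$$w_i(s):=\sigma_i^2(1-c_s^2)=\frac{d_i}{1+sd_i},\qquad c_s=\Big(\frac\rho{\sqrt{d_1d_2}}-s\Big)\sqrt{w_1(s)w_2(s)}.$$

Thus on $[0,1]$ we have $w\le\sigma_i^2\le Mw$, and $c_s$ decreases from $\rho$ to $\lambda$. For $s\in[\frac12,1]$ we have $w_i\le2$ and $w_i'=-w_i^2$, so $|c_s'|\le4$. Hence

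$$\lambda\le c_s\le\lambda+2\kappa\le\lambda(1+2/j)\qquad(t\le s\le1).$$

Take $r_0=\lambda^{2/3}$. By (3), $1-c_s/r_0\ge1-\lambda^{1/3}-2/j\ge8\sqrt{M/j}$. So (6) holds with $c=c_s$ for all $s\in[t,1]$.

*Step 2: upper bound on $J$.* Apply Itô's formula to $\mathcal H(Q_s)$ using (11). Since $\mathcal H$ is bounded, the local martingale term is removed by stopping on compact subsets of the open simplex and passing to the limit.

For each of the $n$ coordinates, apply Lemma 2 with $f,g$ equal to that coordinate of the two residuals. After summing over coordinates and averaging over $Y_s$, the term $\Delta$ becomes $n(w_1+w_2)/2=nm'(s)$, and $T$ becomes $2n$. Therefore

$$\mathbb E\mathcal H(Q_t)-\mathbb E\mathcal H(Q_1)\le jn\,(m(1)-m(t))+32jn\delta Mw\,r_0^{2j-1}.$$

By (3), the last term is at most $n\kappa^2/64$.

The Gaussian maximum-entropy bound gives

$$H(A|B,Y_t)\ge I(A;Y|B)-I(A;Y_t|B)\ge I(A;Y|B)-\tfrac n2\log(1+td_1),$$

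and likewise with $A$ and $B$ exchanged. So $H(A|B,Y_t)+H(B|A,Y_t)\ge n(m(1)-m(t))-\varepsilon$. Applying Lemma 1 to $Q_t$ and $Q_1$, we obtain

$$J\le j\varepsilon+jH(A,B|Y)+n\kappa^2/64.\tag{12}$$

*Step 3: distant edges are correlated.* From now on all parameters are taken at time $t$. Put

$$S_1=X^{-1}+X^0-(\gamma_1+\gamma_2)Y_t,\qquad S_2=X^j+X^{j+1}-(\gamma_1+\gamma_2)Y_t.$$

Then $\mathbb E|S_i|^2=nv$, where $v=v_0/(1+tv_0)\le2$.

Fix $Y_t$ and a coordinate, and let $f,g$ be that coordinate of the residuals. Expand them in singular bases of the conditional expectation operator of $Q_t$. Let the coefficients be $f_l,g_l$ and the singular values $r_l\in[0,1]$, padded with zeros if necessary. Then $\mathbb E_{Q_t}fg=\sum_l r_lf_lg_l$. The contribution of this coordinate to $\mathbb E[\langle S_1,S_2\rangle|Y_t]$ is $\sum_l r_l^j(f_l+r_lg_l)^2$.

For $a>0$, $r\ge0$ and real $x,y$,

$$r^j(x+ry)^2\ge a^j\Big(4rxy-2a\big(\tfrac{\sigma_2}{\sigma_1}x^2+\tfrac{\sigma_1}{\sigma_2}y^2\big)\Big).$$

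Indeed, the right side is positive only if $xy>0$ and $r>a$, and in that case we use $(x+ry)^2\ge4rxy$. Take $a=\lambda j/(j+1)$, then sum and average. Since $(1+1/j)^j<4$,

$$\mathbb E\langle S_1,S_2\rangle\ge4n\sigma_1\sigma_2a^j(c_t-a)\ge n\kappa.\tag{13}$$

*Step 4: lower bound on $J$.* Let $V_i=S_i+Z_i/\sqrt\delta$, with fresh independent standard Gaussian vectors $Z_i$. Let $V=V_1+V_2$. We have

$$I(S_i;V_i|Y_t)=I(S;Y_1)-I(S;Y_t)\ge\tfrac n2\log(1+\delta v)-\varepsilon_0.$$

Equivalently, the law of $V_i$ given $Y_t$ has average relative entropy at most $\varepsilon_0$ from $\mathcal N(0,(v+1/\delta)I)$.

Also $I(V_1;V_2|Y_t)\le I(S_1;S_2|Y_t)\le J$. By the chain rule and data processing, the law of $V$ given $Y_t$ has average relative entropy at most $J+2\varepsilon_0$ from $\mathcal N(0,\tau I)$, where $\tau=2(v+1/\delta)$. By (13), $\mathbb E|V|^2\ge n\tau+2n\kappa$. Hence

$$h(V|Y_t)\ge\tfrac n2\log(2\pi e\tau)+n\kappa/\tau-J-2\varepsilon_0.$$

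As in Ozarow's argument, $I(S_1;S_2|V,Y_t)\ge0$ gives

$$J\ge h(V|Y_t)-h(V|S_1Y_t)-h(V|S_2Y_t)+h(V|S_1S_2Y_t).$$

Each of the two subtracted entropies is at most $\frac n2\log(2\pi e(v+2/\delta))$. The last entropy equals $\frac n2\log(4\pi e/\delta)$. Therefore

$$\frac{2J+2\varepsilon_0}{n}\ge\frac{\kappa\delta}{2(1+\delta v)}-\frac12\log\Big(1+\frac{\delta^2v^2}{4(1+\delta v)}\Big)\ge\frac{\kappa\delta/2-\delta^2v^2/8}{1+\delta v}\ge\frac{\kappa^2}{16}.$$

So $J\ge n\kappa^2/32-\varepsilon_0$. Together with (12), this proves the proposition. ∎

### Proof of Theorem 1

Take codes of rate $R$ with vanishing error probability, and let $(A,B)$ be the transmitted pair. Append one deterministic symbol to each codeword so that both powers, averaged over messages, are exactly $P_1$ and $P_2$. Along a subsequence, the correlations $\rho_n$ converge to some $\rho\in[-1,1]$.

Fano's inequality gives $H(A,B|Y)=o(n)$ and $I(AB;Y)\ge nR-o(n)$. Since $H(A)\le nC_1$ and $H(B)\le nC_2$,

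$$I(B;Y|A)\ge n(R-C_1)-o(n),\qquad I(A;Y|B)\ge n(R-C_2)-o(n).$$

Maximum entropy then gives $R\le\min\{C_1+C_2,f_0,f_1,f_2\}$ at $\rho$. A negative $\rho$ may be replaced by $0$. If $\eta(\rho)=0$, the last constraint in (4) follows from the others.

Otherwise, let $j$ be the least admissible integer for $\rho$. The inequalities (3) are strict, so $j$ is admissible for $\rho_n$ when $n$ is large. Proposition 3 gives, in the limit,

$$(f_0-R)+j(f_1+f_2-2R)\ge\kappa^2/64.$$

Since $f_0\ge R$, this implies $f_0+f_1+f_2-3R\ge\kappa^2/(64j)=\eta$.

The function $\eta$ is lower semicontinuous. Indeed, it is the supremum over $j$ of functions that are positive and continuous on an open set and zero elsewhere. So the maximum in (4) is attained, and (4) is proved.

Now let $\rho_c$ be as in the theorem. At $\rho=\rho_c$ and $R=f_0(\rho_c)$, the right side of (1) equals

$$C_1+C_2+\tfrac12\log\frac{1-\rho_c^2}{1-c_s^2},\qquad s=\frac1{1+N}.$$

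This is less than $C_1+C_2$. It is smallest at $s=1$, where it equals $f_1+f_2-f_0\ge f_0$. So neither (1) nor the constraint $R\le C_1+C_2$ excludes the rate $f_0(\rho_c)$.

Since $f_0$ strictly increases and $f_1,f_2$ strictly decrease, both earlier bounds equal $f_0(\rho_c)$. For the same reason, the minimum in (4) is below $f_0(\rho_c)$ at every $\rho\ne\rho_c$. At $\rho_c$ it is below $f_0(\rho_c)$ because $|f_1-f_2|<\eta$. As the maximum is attained, it is strictly smaller than $f_0(\rho_c)$. ∎

## 4. Beating Gaussian inputs

From now on the channel is symmetric. Write

$$\bar s=2P(1+\rho),\qquad \bar d=2P(1-\rho),\qquad f_0(\rho)=\tfrac12\log(1+\bar s).$$

Call a law of $(U,X_1,X_2)$ *balanced* if $I(X_1;Y|X_2U)=I(X_2;Y|X_1U)$. Let $\Phi(\rho)$ be the supremum of $\Gamma$ over balanced laws with $\mathbb EX_i^2=P$ and $\mathbb EX_1X_2=\rho P$. Then $0\le\Phi\le f_0$. Mixing laws and including the label in $U$ shows that $\Phi$ is concave, hence continuous on $(0,1)$.

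**Lemma 4.** If $f_0(\rho)<C+\Phi(\rho)/2$, then $\mathsf C\ge f_0(\rho)$.

*Proof.* Choose a balanced law with $C+\Gamma/2>f_0$. Since $I(X_1X_2;Y|U)\le f_0$, we have $2C-I(X_1;X_2|U)\ge f_0$. The identity

$$\Gamma=I(X_1;Y|X_2U)+I(X_2;Y|X_1U)-I(X_1;X_2|YU)$$

and balance show that the last two terms of (2) are at least $C+\Gamma/2$. So only the term $I(X_1X_2;Y)$ can be below $f_0$.

Take $n$ independent copies and an independent uniformly random orthogonal matrix $O$. Apply (2) to blocks, with inputs $OX_1^n,OX_2^n$ and auxiliary variable $(U^n,O)$. Every conditional mutual information is multiplied by $n$.

Given its norm, the sum of the new inputs is uniform on a sphere. Its squared norm divided by $n$ tends to $\bar s$ in probability. A uniform input on the sphere of radius $\sqrt{na}$ has mutual information $\frac n2\log(1+a)-o(n)$, by Shannon's random spherical codes [12] and Fano's inequality. This information is nondecreasing in the radius. So the remaining term is at least $nf_0-o(n)$. ∎

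### The best conditionally Gaussian law

For a Gaussian pair with $\operatorname{Var}(X_1+X_2)=s$ and $\operatorname{Var}(X_1-X_2)=d$,

$$I(X_1X_2;Y)-I(X_1;X_2)\le F(s,d):=\tfrac12\log\frac{4sd(1+s)}{(s+d)^2},\qquad F(0,0):=0.$$

This holds because the absolute correlation is at least $|s-d|/(s+d)$. There is equality when $X_1$ and $X_2$ have equal variances.

Let $\Phi_G(\rho)$ be the maximum of $\mathbb EF(s,d)$ over laws on $[0,\infty)^2$ with $\mathbb Es\le\bar s$ and $\mathbb Ed\le\bar d$. The maximum exists because these laws form a weakly compact set, $F$ is upper semicontinuous, and $F\le\frac12\log(1+s)$. By Carathéodory's theorem, some maximizer has finite support.

For any conditionally Gaussian input, define $\rho\in[-1,1]$ by $\mathbb E(X_1+X_2)^2=\bar s$. Then $\mathbb E(X_1-X_2)^2\le\bar d$, so

$$R_G\le\sup_\rho\min\{f_0(\rho),\ C+\Phi_G(\rho)/2\}.\tag{14}$$

For $\tau\in[0,1]$ define the concave, coordinatewise nondecreasing function

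$$F_\tau(s,d)=\tfrac12\log\frac{1+s}{1+\tau s}+\log\Big(1+\frac{\tau sd}{s+d}\Big).$$

For $s,d>0$,

$$F_\tau-F=\tfrac12\log\frac{(s+d(1+\tau s))^2}{4sd(1+\tau s)}\ge0,\tag{15}$$

with equality exactly when $1/d-1/s=\tau$. Note that $1/\bar d-1/\bar s=\rho/(P(1-\rho^2))$, which equals $1$ at $\rho^*$ and exceeds $1$ on $(\rho^*,1)$.

Taking $\tau=1$ gives $0\le\Phi_G(\rho)\le\log(1+P(1-\rho^2))$, with equality on the right at $\rho^*$. Since $\Phi_G$ is concave, it is continuous and nonincreasing on $[\rho^*,1]$.

**Lemma 5.** For every $\rho\in(\rho^*,1)$, $\Phi(\rho)>\Phi_G(\rho)$.

*Proof.* Fix a finitely supported maximizer for $\Phi_G(\rho)$. It has a nonzero atom $(s_0,d_0)$, since $F(s,s)>0$ for $s>0$. This atom satisfies $0<d_0\le s_0$: the function $F$ is $-\infty$ on the axes away from the origin, and lowering $d$ to $s$ increases $F$ when $d>s$.

*Step 1: we show that $\tau:=1/d_0-1/s_0>1$.* By Lagrange duality there are $a,b\ge0$ such that every atom maximizes $F-as-bd$, and $a(\bar s-\mathbb Es)=0$.

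Suppose $\tau\le1$. By (15), $F_\tau$ and $F$ have the same value and gradient at $(s_0,d_0)$. So this point maximizes the concave function $F_\tau-as-bd$. Every other atom must also maximize it, and must satisfy $F=F_\tau$.

If $\tau>0$, then $F_\tau$ is strictly concave along every segment from $(s_0,d_0)$. If $\tau=0$, then $F_\tau$ is strictly concave in $s$, and $F=F_\tau$ forces $d=s$. In both cases $(s_0,d_0)$ is the only atom.

Moreover $a=\partial_sF_\tau>0$, so $s_0=\bar s$. Since $d_0\le\bar d$, we get $\tau\ge1/\bar d-1/\bar s>1$, a contradiction.

*Step 2: realizing $\Phi_G$.* Let $U$ select an atom $(s,d)$. Let the sum and difference of the inputs be independent centered Gaussians with variances $s$ and $d$. Add to them independent centered Gaussian shifts with variances $\bar s-\mathbb Es$ and $\bar d-\mathbb Ed$, and include the shifts in $U$. This law is balanced, has the required moments, and has $\Gamma=\Phi_G(\rho)$.

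*Step 3: adding one bit to $U$.* Condition on the atom $(s_0,d_0)$ and subtract the shifts. Put $\varphi_i=\sin(2\beta X_i)$ and $\varphi=\varphi_1+\varphi_2$. Adjoin to $U$ a sign $\Theta$ with

$$\Pr(\Theta=\pm1\mid X_1,X_2)=(1\pm\epsilon\varphi)/2.$$

The moments are unchanged, and the law stays balanced by symmetry. On this atom, $\Gamma$ changes by

$$I(\Theta;X_1)+I(\Theta;X_2)-I(\Theta;X_1X_2)-I(\Theta;Y).$$

Since $\varphi$ is bounded and centered, each term has the form $I(\Theta;V)=\frac{\epsilon^2}2\|\mathbb E[\varphi|V]\|_2^2+O(\epsilon^4)$.

Expanding the squares gives

$$\|\mathbb E[\varphi|X_1]\|_2^2+\|\mathbb E[\varphi|X_2]\|_2^2-\|\varphi\|_2^2\ \ge\ 2\mathbb E\varphi_1\varphi_2=e^{-2\beta^2d_0}-e^{-2\beta^2s_0}.$$

Also $\varphi=2\sin(\beta(X_1+X_2))\cos(\beta(X_1-X_2))$, so

$$\|\mathbb E[\varphi|Y]\|_2^2\le4e^{-\beta^2(d_0+s_0/(1+s_0))}.$$

Step 1 says that $d_0<s_0/(1+s_0)$. So for large $\beta$, the term $e^{-2\beta^2d_0}$ dominates the other two. For such $\beta$ and small $\epsilon>0$, $\Gamma$ strictly increases. ∎

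### Proof of Theorem 2

The function $f_0(\rho)-\frac12\log(1+P(1-\rho^2))$ increases from $C_*$ to $C_{\max}$ on $[\rho^*,1]$. So for $C\in(C_*,C_{\max})$ there is $\rho_c\in(\rho^*,1)$ with $f_0=f_1=f_2$. Theorem 1 then gives the claims about the upper bounds.

Next, $C+\Phi_G/2-f_0$ is continuous and strictly decreasing on $[\rho^*,1]$. It is positive at $\rho^*$ and negative at $1$. Let $\rho_G$ be its zero. By (14), $R_G\le f_0(\rho_G)$.

By Lemma 5 and the continuity of $\Phi$, some $\rho>\rho_G$ satisfies $f_0(\rho)<C+\Phi(\rho)/2$. Lemma 4 gives $\mathsf C\ge f_0(\rho)>R_G$. ∎

## 5. Proof of Theorem 3

For $k>0$ let

$$R_k(C)=\max_{0\le\bar d\le4P}\min\{\tfrac12\log(1+4P-\bar d),\ C+k\bar d/2\}.$$

As $C\uparrow C_{\max}$, the two terms cross at a point $\bar d\to0$. A first-order expansion gives

$$C_{\max}-R_k(C)\sim\frac{C_{\max}-C}{1+k(1+4P)}.\tag{16}$$

**Converse.** Since $\log(1+P(1-\rho^2))\le\bar d$, the cut-set bound gives $\mathsf C\le R_1$.

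**Gaussian inputs.** We claim that $F(s,d)\le2d/e$.

If $d\ge\frac12$, then $s(1+s)\le(s+d)^2$, so $F\le\frac12\log(4d)\le2d/e$.

If $d\le\frac12$, apply AM–GM to $s+d=s(1-d)+d(1+s)$. This gives $F\le-\frac12\log(1-d)\le d\log2\le2d/e$.

Hence (14) gives $R_G\le R_{2/e}$, and (16) proves the second assertion of the theorem.

**Achievability.** Fix $\zeta>0$. For small $p>0$, put $\theta=\sqrt{2\log(1/p)}$ and $2a=(1+\zeta)\theta$. Let $X_1$ be uniform on $\{\pm a\}$. Independently of $X_1$, set $X_2=-X_1$ with probability $p$, and $X_2=X_1$ otherwise. With $S=X_1+X_2$, constant $U$, and $h_2$ the binary entropy,

$$\Gamma=2h_2(p)-p\log2-H(S|Y),\qquad D:=\mathbb E(X_1-X_2)^2=2(1+\zeta)^2p\log(1/p).$$

Estimate $S$ by $0$ if $|Y|\le\zeta\theta$, and by $2a\operatorname{sign}Y$ otherwise. The error probability is at most

$$p\Pr(|Z|>\zeta\theta)+\Pr(Z\ge\theta)=o(p).$$

Fano's inequality gives $H(S|Y)=o(p\log(1/p))$. Hence $\Gamma/D\to(1+\zeta)^{-2}$ as $p\to0$.

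Given $k<1$, we can therefore fix such a binary pair with $\Gamma>kD$. For small $\bar d$, use this pair with probability $\bar d/D$. Otherwise let $X_1=X_2$ be a constant, chosen so that the overall power is $P$. Let $U$ record which case occurs. The resulting law is balanced, has $\mathbb E(X_1-X_2)^2=\bar d$, and has $\Gamma>k\bar d$.

By Lemma 4, $\mathsf C\ge R_k(C)$ for all $C$ close enough to $C_{\max}$. Letting $k\uparrow1$ in (16) and using $\mathsf C\le R_1$ proves the first assertion. ∎
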